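\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gen}{\mathfrak{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sout}{\dot{\mathbf S}^{\rm out}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{On the large-order asymptotics of breathers with arbitrary spectral parameters and Darboux vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the far-field asymptotics of large-order breathers of the focusing nonlinear Schr\"odinger equation, built from $l$ arbitrary spectral parameters and an arbitrary Darboux vector $(c_1,c_2)$. Kuznetsov-Ma, Akhmediev and Tajiri-Watanabe breathers are all included. Earlier results cover one Kuznetsov-Ma parameter with $c_1=\pm c_2$, and use numerically determined $g$-functions. We construct the $g$-function from a harmonic map into a tripod, and derive Riemann-Theta asymptotics at the regular points of the space-time plane. For $l=1$ almost every point is regular. The genus never exceeds $2l$, and Kuznetsov-Ma breathers do have a genus-$2l$ region, as Ling and Zhang conjectured. We also find a genus-one region, and a soliton of order-one amplitude inside the algebraic-decay region.
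\end{abstract}

\maketitle

\section{Introduction}

The focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
\ii q_t+\tfrac12q_{xx}+|q|^2q=0
\end{equation}
has the plane wave solution $\ee^{\ii t}$. A Darboux transformation at a point $\lambda_1$ of the upper half-plane $\C^+$ turns this wave into a breather. For $\lambda_1=\ii\alpha$ one obtains the Kuznetsov-Ma breather (KMB) if $\alpha>1$ \cite{Kuz,Ma}, the Akhmediev breather (AB) if $\alpha<1$ \cite{AK}, and the Peregrine rogue wave if $\alpha=1$. The other values of $\lambda_1$ give Tajiri-Watanabe breathers \cite{TW}. Repeating the transformation $n$ times gives the high-order solutions. Their far-field regime is the limit $n\to\infty$ with $x=n\chi$, $t=n\tau$.

The robust inverse scattering transform \cite{BM19} made such limits accessible to the Deift-Zhou method \cite{DZ}. The near-field limit was found for rogue waves in \cite{BLM}, for solitons in \cite{BB}, and for general backgrounds in \cite{BM22}. The far-field limit was treated for solitons in \cite{BBW}, for fundamental rogue waves in \cite{BM21}, and for breathers on the zero background in \cite{LZ1}. The work closest to ours is that of Ling and Zhang \cite{LZ2}. They studied KMBs with one spectral parameter and a Darboux vector satisfying $c_1=\pm c_2$, and described five regions, one of them of genus two. Their branch points and sign charts are computed numerically. They left the general vector and the ABs open, and conjectured that KMBs with $l$ spectral parameters have a genus-$2l$ region.

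In this paper we allow any vector and any spectral parameters in $\C^+$, and we prove the conjecture. There are two difficulties. First, the jump matrix is no longer constant, and one of its entries may vanish in $\C^+$. We remove this zero by an exact Darboux identity. Second, the $g$-function \cite{DVZ} and its inequalities are needed in configurations that cannot be listed in advance. Existence theories for $g$-functions have been based on max-min problems \cite{KR} and on Boutroux curves \cite{Ber}. We use instead a harmonic map into a tree, for which the maximum principle gives uniqueness and explicit bounds. The relation of such maps to quadratic differentials and to WKB problems is known; see \cite{DW,GW,KNPS}.

\subsection{The Riemann-Hilbert representation of large-order breathers}

The Lax pair of \eqref{nls} is
\[
\pmb\Phi_x=(-\ii\lambda\sigma_3+\mathbf Q)\pmb\Phi,\qquad
\pmb\Phi_t=\big(-\ii\lambda^2\sigma_3+\lambda\mathbf Q+\tfrac\ii2\sigma_3(\mathbf Q_x-\mathbf Q^2)\big)\pmb\Phi,\qquad
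\mathbf Q=\begin{bmatrix}0&q\\-q^*&0\end{bmatrix}.
\]
Set
\[
w^2=\frac{\lambda-\ii}{\lambda+\ii},\qquad \omega^2=w,\qquad \rho=(\lambda+\ii)w,\qquad
\mathbf E=\frac12\begin{bmatrix}\omega+\omega^{-1}&\omega-\omega^{-1}\\ \omega-\omega^{-1}&\omega+\omega^{-1}\end{bmatrix}.
\]
The disc $\mathbb D=\{|w|<1\}$ is a double cover of $\C^+$ branched over $\ii$, and $w=\pm1$ lie over $\infty$. For $q=\ee^{\ii t}$, the fundamental solution equal to $\mathbb I$ at $x=t=0$ is
\[
\pmb\Phi_0=\ee^{\ii t\sigma_3/2}\,\mathbf E\,\ee^{-\ii\rho(x+\lambda t)\sigma_3}\,\mathbf E^{-1}.
\]
It is entire in $\lambda$ and does not depend on the branch of $\omega$.

Fix distinct $\lambda_1,\dots,\lambda_l\in\C^+$, positive integers $m_j$, and a unit vector $\bc=(c_1,c_2)^{\rm T}$. Put
\[
B(\lambda)=\prod_{j=1}^l\Big(\frac{\lambda-\lambda_j}{\lambda-\lambda_j^*}\Big)^{m_j},\qquad
\bc^\perp=(-c_2^*,c_1^*)^{\rm T},\qquad \mathbf Q_c=[\bc,\bc^\perp].
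\]
The elementary Darboux matrix
\[
\mathbf D[\xi,\mathbf v]=\mathbb I-\frac{\xi-\xi^*}{\lambda-\xi^*}\frac{\mathbf v\mathbf v^\dagger}{|\mathbf v|^2}
\]
adds $4\Im\xi\,v_1v_2^*/|\mathbf v|^2$ to the potential. We apply it $nm_j$ times at each $\lambda_j$, with generating solution $\pmb\Phi_0\bc$. The product $\mathbf T_n$ has the following properties.
\begin{itemize}
\item[(T)] $\mathbf T_n$ is rational, holomorphic in $\C^+$ and unitary on $\R$. Moreover $\mathbf T_n(\infty)=\mathbb I$, $\det\mathbf T_n=B^n$, and $B^{-n}\mathbf T_n\pmb\Phi_0\bc$ is holomorphic in $\C^+$.
\end{itemize}
These properties determine $\mathbf T_n$. Indeed, $\mathbf T_n\pmb\Phi_0\mathbf Q_c\diag(B^{-n},1)$ is holomorphic with determinant one. So the ratio of two candidates is holomorphic in $\C^+$ and unitary on $\R$, hence constant. The breather of order $n$ is
\[
q^{[n]}(x,t;\bc)=\ee^{\ii t}+2\ii\lim_{\lambda\to\infty}\lambda(\mathbf T_n)_{12}.
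\]
For $l=m_1=1$ and $\lambda_1=\ii\alpha$, $\alpha>1$, this is the solution of \cite[Theorem 1]{LZ2}. Conjugating (T) by $\sigma_1$ gives $q^{[n]}(-x,-t;\bc)=q^{[n]}(x,t;\sigma_1\bc)^*$. We therefore assume throughout that $\tau>0$, or that $\tau=0$ and $\chi>0$.

Let $\mathbf F=\mathbf Q_c$ inside a large clockwise circle, and $\mathbf F=\mathbf E$ with $\omega(\infty)=1$ outside. The matrix
\[
\mathbf M=\mathbf T_n\pmb\Phi_0\,\mathbf F\diag(B^{-n},1)\,\ee^{\ii(\lambda x+\lambda^2t)\sigma_3}
\]
tends to $\mathbb I$ at infinity, and $q^{[n]}=2\ii\lim\lambda M_{12}$. This follows from $\rho(x+\lambda t)=\lambda x+\lambda^2t+t/2+\cO(\lambda^{-1})$ and $E_{12}\sim-\ii/(2\lambda)$. The jump on the circle is
\[
\mathbf M_+=\mathbf M_-\ee^{-\ii n\vartheta\sigma_3}\mathbf G\ee^{\ii n\vartheta\sigma_3},\qquad
\vartheta=\chi\lambda+\tau\lambda^2+\tfrac\ii2\log B,\qquad \mathbf G=\mathbf Q_c^{-1}\mathbf E .
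\]
Unlike \cite{LZ2}, we keep the background out of the phase, so that both $\vartheta$ and $\mathbf G$ are independent of $n$. The important entry of $\mathbf G$ is
\[
a:=G_{22}=\frac{(c_1-c_2)w+c_1+c_2}{2\omega}.
\]
Its zero lies over the point
\[
\lambda_0=-\frac\ii2\Big(\frac{c_1}{c_2}+\frac{c_2}{c_1}\Big)
\]
or over no point of $\overline{\C^+}$. It belongs to $\mathbb D$ exactly when $\Re(c_1c_2^*)<0$. The next lemma reduces that case to the opposite one.

\begin{lemma}\label{lem:red}
Let $\Re(c_1c_2^*)<0$, so that $\lambda_0\in\C^+$. Put $\ee^{\ii\psi}=-c_1c_2^*/(c_1^*c_2)$ and $\tilde\bc=\ee^{-\ii\psi\sigma_3/2}\bc$, and let $\tilde{\mathbf T}_n$ be the Darboux matrix for $\tilde\bc$. Then $\Re(\tilde c_1\tilde c_2^*)>0$, and
\begin{equation}\label{red}
q^{[n]}(x,t;\bc)=\ee^{\ii\psi}\Big(q^{[n]}(x,t;\tilde\bc)+4\Im\lambda_0\frac{\eta_1\eta_2^*}{|\pmb\eta|^2}\Big),\qquad
\pmb\eta=\tilde{\mathbf T}_n\pmb\Phi_0\tilde\bc^\perp\big|_{\lambda=\lambda_0}\neq0 .
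\end{equation}
\end{lemma}

\begin{proof}
We have $\tilde c_1\tilde c_2^*=-c_1^*c_2$. The vector $\bc$ is an eigenvector of $-\ii\lambda_0\sigma_3+\ii\sigma_2$, so $\pmb\Phi_0(\lambda_0)\bc$ is parallel to $\mathbf v=\ee^{\ii t\sigma_3/2}\bc$. Since $1+4c_1c_2^*\Im\lambda_0=\ee^{\ii\psi}$, the matrix $\mathbf D_0=\mathbf D[\lambda_0,\mathbf v]$ transforms $\ee^{\ii t}$ into $\ee^{\ii\psi}\ee^{\ii t}$. Hence
\[
\pmb\Phi_1:=\mathbf D_0\pmb\Phi_0\big(\mathbf D_0|_{x=t=0}\big)^{-1}=\ee^{\ii\psi\sigma_3/2}\pmb\Phi_0\ee^{-\ii\psi\sigma_3/2}.
\]
The Darboux matrix generated by $\pmb\Phi_1\bc$ is $\mathbf T'=\ee^{\ii\psi\sigma_3/2}\tilde{\mathbf T}_n\ee^{-\ii\psi\sigma_3/2}$. Put
\[
\pmb\eta'=\mathbf T'\pmb\Phi_1\bc^\perp|_{\lambda_0}=\ee^{\ii\psi\sigma_3/2}\pmb\eta .
\]
This vector is nonzero, because it is a column of a holomorphic matrix with determinant one.

The range of $\mathbf D_0(\lambda_0)$ is spanned by $\pmb\Phi_1(\lambda_0)\bc^\perp$. Therefore $\mathbf D[\lambda_0,\pmb\eta']\mathbf T'\mathbf D_0/\det\mathbf D_0$ is holomorphic at $\lambda_0$. As $\pmb\Phi_1\bc=\mathbf D_0\pmb\Phi_0\bc/\det\mathbf D_0$, this matrix satisfies (T), and so it equals $\mathbf T_n$. Expanding at infinity gives \eqref{red}.
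\end{proof}

\subsection{The asymptotic regions and the main results}

Consider the tree with $N\ge3$ legs, consisting of the vectors $\bu\in[0,\infty)^N$ with at most one nonzero component. For $N=3$ it is the tripod. Write
\[
u=\sum_ju_j,\qquad b_j(\bu)=\sum_{k\ne j}u_k-u_j .
\]
A continuous map from a planar domain into this tree is called \emph{harmonic} if every $b_j(\bu)$ is subharmonic. On $\mathbb D$ we define
\[
L=-\tfrac12\log|B|,\qquad H=\Im\big(\rho\,(\chi+\tau\lambda)\big).
\]

\begin{theorem}\label{thm:g}
For each $(\chi,\tau)$ there is a unique harmonic map $\bu=(u_0,u_1,u_2)$ on $\mathbb D\setminus\{B=0\}$ such that $\bu\to0$ on $\partial\mathbb D\setminus\{\pm1\}$ and the functions $u_0-L$ and $u_1-u_2-H$ are bounded. It satisfies
\begin{equation}\label{bound}
u_0+|u_1-u_2-H|\le L .
\end{equation}
The functions $u$ and $u_0$ depend only on $\lambda$, and $\cQ=-4(\partial_\lambda u)^2$ extends to a real rational function. If $\gen+1$ is the number of branch points of $\sqrt\cQ$ in $\C^+$, then $\gen\le2l$.
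\end{theorem}

We call $\gen$ the genus of $(\chi,\tau)$. The value $\gen=-1$ corresponds to algebraic decay. Set
\[
\cZ=\{\lambda\in\C^+:u=0\},\qquad \Omega=\{\lambda\in\C^+:u_0>0\},
\]
where $u_0(\lambda_j)=+\infty$. None of these objects depends on $n$ or $\bc$. We will see that $\cZ$ is a finite graph. A real endpoint $p$ of an edge of $\partial\Omega$ is called a \emph{contact point}. It has order $k_p\geq2$ if $\cQ$ vanishes there to order $2k_p-2$.

\begin{definition}
A point $(\chi,\tau)$ is \emph{regular} if $\cQ$ has no multiple zero on $\cZ$, and either $u(\ii)>0$ or $\cQ$ has a simple pole at $\ii$. A regular point is \emph{stable} if $\tau>0$ and all real zeros of $\cQ$ are double.
\end{definition}

\begin{theorem}\label{thm:main}
Let $(\chi,\tau)$ be regular, and let $\varepsilon>0$. Put $\delta_n=n^{-1}$ if there are no contact points, and $\delta_n=n^{\varepsilon-2/\max k_p}$ otherwise.

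\textup{(a)} Let $\Re(c_1c_2^*)\ge0$. In the case of equality, assume that $\lambda_0$ is not a contact point. Then
\begin{equation}\label{main}
q^{[n]}(n\chi,n\tau)=C_0\,\frac{\Theta(\mathbf A(\infty)+\mathbf d-\mathbf Z)}{\Theta(\mathbf A(\infty)-\mathbf d+\mathbf Z)}\,\ee^{-\ii\phi_0}+2\ii\sum_p(\mathbf R_p)_{12}+\cO(\delta_n).
\end{equation}
The first term is the genus-$\gen$ expression constructed in Section~\ref{sec:outer}. Its denominator does not vanish, and it is absent if $\gen=-1$. The sum runs over the contact points, and $\mathbf R_p=\cO(n^{-1/k_p})$. For $k_p=2$ the matrix $\mathbf R_p$ is given by \eqref{Rp}.

\textup{(b)} Let $\Re(c_1c_2^*)<0$. Then \eqref{red} holds up to $\cO(\delta_n)$ when $q^{[n]}(\cdot\,;\tilde\bc)$ is replaced by \eqref{main} and $\pmb\eta$ by the vector \eqref{eta}.

\textup{(c)} The stable points form an open set, on which $\gen$ is locally constant and the estimates are locally uniform. If $l=1$, almost every $(\chi,\tau)$ is regular.
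\end{theorem}

Section~\ref{sec:g} constructs the $g$-function, and Section~\ref{sec:asy} carries out the steepest descent analysis. The genus-$2l$ conjecture is proved in Section~\ref{sec:2l}. The genus-one region and the soliton are described in Section~\ref{sec:alg}.

\section{The $g$-function}\label{sec:g}

\subsection{Existence and uniqueness}

We first collect some properties of harmonic maps. Where $u_j>0$ we have $b_j=-u_j$ and $b_k=u_j$ for $k\neq j$, so $u_j$ is harmonic there. Thus every $u_j$ is subharmonic and lies in $H^1_{\rm loc}$.

The distance $d(\bu,\bu')=\sum|u_j-u_j'|$ between two harmonic maps is also subharmonic. To see this at a point where $d>0$, we may assume that $u_j'$ is the largest component of the two maps there. Then $d\ge b_j(\bu)-b_j(\bu')$, with equality at that point, and the right side is subharmonic nearby.

We use the following known facts on a smooth bounded planar domain.
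\begin{itemize}
\item The energy $\sum\int|\nabla u_j|^2$ has a minimizer among tree-valued maps with given $H^{1/2}$ boundary values. For the minimizer, all $b_j(\bu)$ are subharmonic \cite{CTV}.
\item The minimizer is locally Lipschitz, with a constant bounded in terms of its energy and the distance to the boundary \cite{GS,KS}. Its Hopf differential $\sum(\partial u_j)^2=(\partial u)^2$ is holomorphic; see \cite{DW}.
\end{itemize}
Continuous boundary values are attained continuously. Indeed, $d(\bu,\mathbf y)=\max_j(b_j(\bu)-b_j(\mathbf y))$, and each $b_j(\bu)$ lies below the harmonic extension of its boundary values. Since $d$ is subharmonic, every harmonic map therefore coincides with the minimizer on small discs. So $(\partial u)^2$ is holomorphic for every harmonic map. By Caccioppoli's inequality, on a disc of radius $r$ we also have
\begin{equation}\label{lip}
|\nabla u|\le Cr^{-1}\sup u\quad\text{on the concentric disc of radius } r/2 .
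\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:g}, except for the genus bound]
The distance between two solutions is bounded and subharmonic, and tends to zero on $\partial\mathbb D\setminus\{\pm1\}$. Hence it vanishes, which proves uniqueness.

For existence, remove discs of radius $\delta$ about the zeros of $B$ from $\{|w|<1-\delta\}$. On the remaining domain take the harmonic map with boundary values
\[
\big((L-|H|)_+,\ (H-L)_+,\ (-H-L)_+\big).
\]
On the boundary we have $b_1\le L-H$, $b_2\le L+H$ and $b_0=|H|-L$. The first two inequalities persist inside by the maximum principle, and together they are \eqref{bound}. In particular $u\le L+|H|$.

Near a zero of $B$, the function $b_0+L$ is subharmonic. It equals $|H|$ on the circle of radius $\delta$, and is at most $2L+|H|$ on a fixed circle. So $L-u_0\le b_0+L\le C$ between these circles, uniformly in $\delta$. By \eqref{lip}, a subsequence converges locally uniformly as $\delta\to0$, and the limit is a solution.

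Uniqueness gives $u_0(-w)=u_0(w)$ and $u_2(w)=u_1(-w)$. Hence $\cQ$ is meromorphic in $\C^+$, with
\[
\cQ\sim-\frac{m_j^2}{4(\lambda-\lambda_j)^2}\qquad(\lambda\to\lambda_j).
\]
Its only other possible pole in $\C^+$ is a simple one at $\ii$.

Next we cross the real axis. Locally, extend each $u_j$ by zero to $\C^-$, and let $u_j^r$ be its mirror image. All six functions are subharmonic. They form a harmonic map into the tree with six legs. Indeed, its $b_j$ equals $\sum_{k\ne j}(u_k+u_k^r)+(u_j^r-u_j)$, and the measure $\Delta(u_j^r-u_j)$ is odd, so it has no mass on $\R$. Thus $\cQ$ extends across $\R$ with $\cQ(\lambda^*)=\cQ(\lambda)^*$.

By \eqref{lip}, $\cQ=\cO(\lambda^2)$ at infinity, so $\cQ$ is rational. Inside the first quadrant, \eqref{bound} gives $u=|H|+\cO(\lambda^{-1})$. Therefore
\begin{equation}\label{inf}
\sqrt\cQ=2\tau\lambda+\chi+\cO(\lambda^{-2}).\qedhere
\end{equation}
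\end{proof}

\subsection{The sign chart}

Near a point where $\cQ\ne0,\infty$, let $h_0$ be a primitive of $\sqrt\cQ$. Then $\nabla u=\pm\nabla\Im h_0$ almost everywhere. So $u$ is a convex function of $\Im h_0$ with slope $\pm1$, and it is harmonic where positive. It follows that $u=|\Im h_0+\text{const}|$. Hence $u$ is the modulus of a harmonic function on the Riemann surface of $\sqrt\cQ$, and that function changes sign when the sheets are exchanged. This has three consequences.
\begin{itemize}
\item $\cQ\ge0$ on $\R$, and every branch point in $\C^+$ lies on $\cZ$.
\item At a zero of $\cQ$ of order $m$ on $\cZ\cup\R$, exactly $m+2$ arcs of $\{u=0\}$ meet. Here $u$ is extended evenly to $\C^-$. One arc ends at a simple pole.
\item Near infinity, $u=|\Im(\chi\lambda+\tau\lambda^2+\cO(\lambda^{-1}))|$.
\end{itemize}
So $\cZ$ is a finite graph with analytic edges. It has one unbounded edge if $\tau>0$, and none if $\tau=0$. We call the components of $\C^+\setminus\cZ$ \emph{faces}. By the maximum principle, every bounded face contains some $\lambda_j$. Together with \eqref{bound}, this shows that $\Omega$ is the union of the bounded faces.

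Over a point of an unbounded face, exactly one of the two values $\pm w$ has $u_1>0$. This selects a holomorphic branch of $w$, and hence of $\rho$, in that face. In particular, $u(\ii)>0$ implies $\ii\in\Omega$. Near $+\infty$ the selected branch is $\rho\sim\lambda$. Near $-\infty$ it is $\rho\sim-\lambda$ if $\tau>0$, and $\rho\sim\lambda$ if $\tau=0$.

Since the $b_j$ are subharmonic, different components of $\bu$ are positive on the two sides of an arc of $\{u=0\}$ in $\mathbb D$. So each edge of $\cZ$ is of one of two kinds.
\begin{itemize}
\item An edge of $\partial\Omega$ has $\Omega$ on exactly one side.
\item A \emph{band} has unbounded faces on both sides, and $w_+=-w_-$ on it.
\end{itemize}
A band cannot be a closed curve or have both ends on $\R$, because it would then enclose an unbounded face.

At a simple zero of $\cQ$ in $\C^+\setminus\{\ii\}$, all three components of $\bu$ occur. So one band and two arcs of $\partial\Omega$ end there. If $\cQ$ has a simple pole at $\ii$, the two sides at $w=0$ are exchanged by $w\mapsto-w$. So one band ends at $\ii$, and $\ii\notin\overline\Omega$.

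\begin{lemma}\label{lem:g}
Put $v=-u$ in $\Omega$ and $v=u$ elsewhere. In each face there is a single-valued holomorphic function $g$ with $\Im g=v+L$. In each unbounded face, $\omega=\sqrt w$ is single-valued. The phase $h=g+\frac\ii2\log B$ satisfies $\Im h=v$. Moreover, there are real constants $\varpi$ and $\kappa$, depending on the edge, such that
\[
h_+-h_-=\varpi\ \text{ on an edge of }\partial\Omega,\qquad h_++h_-=\kappa\pmod{2\pi}\ \text{ on a band}.
\]
\end{lemma}

\begin{proof}
Let $J$ be a Jordan curve in a face. If the face lies in $\Omega$, then $u_1=u_2=0$ over $J$, and by subharmonicity also over its interior. So $u_0$ is harmonic inside $J$, apart from the $\lambda_j$.

If the face is unbounded, $w$ is single-valued on $J$, so $J$ does not surround $\ii$. This proves the claim on $\omega$. Continue $w$ inside $J$. On this sheet $u_2$ vanishes, so $b_0=-b_1=u_1-u_0$ is harmonic apart from the $\lambda_j$.

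In both cases $v+L$ extends harmonically inside $J$, so its conjugate has no period. The jump relations follow from the local form of $u$.
\end{proof}

We normalize $g=\chi\lambda+\tau\lambda^2+\cO(\lambda^{-1})$ and $\omega\to1$ as $\lambda\to+\infty$. In the other faces the real constant in $g$ and the sign of $\omega$ are arbitrary.

\subsection{The genus bound and the regular points}

Let $\iota=1$ if $\cQ$ has a simple pole at $\ii$, and $\iota=0$ otherwise. Let $N_0$ and $N_1$ be the total orders of the zeros of $\cQ$ in $\C^+$ on and off $\cZ$, respectively. Let $2s$ be the total order of the real zeros, so that $s$ edges end on $\R$. By \eqref{inf},
\[
N_0+N_1+s=2l+\iota+1\quad(\tau>0),\qquad N_0+N_1+s=2l+\iota\quad(\tau=0).
\]

If $\tau=0$, then $\rho$ has opposite signs at the two ends of $\R$. Hence $s\ge1$.

If $\tau>0$, we claim that $N_1+s\ge2$. Here $\rho>0$ at both ends of $\R$. A single edge ending on $\R$ would be a band, across which $\rho$ changes sign. So $s\neq1$. If $s=0$, one face borders all of $\R$. Suppose that $u$ has no critical point in this face. Then its gradient flow maps $\R$ continuously into a high level set of $u$ in the face. That level set consists of two disjoint arcs, one in each sector at infinity, and the image meets both. This is impossible. So $\cQ$ has a zero off $\cZ$. Such a zero has even order, and the claim follows.

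In both cases we obtain
\begin{equation}\label{count}
N_0\le2l-1+\iota,\qquad\text{and therefore}\qquad \gen\le N_0+\iota-1\le2l .
\end{equation}
This completes the proof of Theorem~\ref{thm:g}.

\begin{lemma}\label{lem:stable}
The functions $u$ and $\cQ$ depend continuously on $(\chi,\tau)$. For $\tau>0$, a real double zero of $\cQ$ persists under small perturbations. The stable points form an open set, on which $\cZ$ varies continuously and $\gen$ is locally constant.
\end{lemma}

\begin{proof}
The bounds in the existence proof are locally uniform in $(\chi,\tau)$. So continuity of $\bu$ follows from \eqref{lip} and uniqueness, and continuity of $\cQ$ from Vitali's theorem.

Near a real double zero $p$, one component $u_j$ vanishes identically on a given sheet. Suppose that $u_j$ is positive at a point of a small semicircle about $p$, for arbitrarily close parameters. Near this semicircle $|\nabla u|=|\cQ|^{1/2}$ is bounded below. Following the gradient for a fixed short distance, we reach a point where $u_j$ is bounded below. This contradicts continuity. So $u_j$ still vanishes on the semicircle, and hence inside it.

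Therefore no nonreal simple zero appears near $p$. Real simple zeros are excluded by $\cQ\ge0$. So the double zero persists.

Simple zeros and a simple pole at $\ii$ persist by the argument principle. Zeros off $\cZ$ stay off $\cZ$, and the condition $u(\ii)>0$ is open. The remaining assertions now follow from the local form of $u$.
\end{proof}

\begin{lemma}\label{lem:ae}
If $l=1$, the nonregular points have measure zero.
\end{lemma}

\begin{proof}
Let $\tau>0$. By \eqref{count}, a nonregular point is of one of two types:
\begin{itemize}
\item[(i)] $\iota=1$, and the only zero of $\cQ$ on $\cZ$ is a double zero $\lambda_c$;
\item[(ii)] $\iota=0$, $N_0\le1$ and $u(\ii)=0$.
\end{itemize}
In both cases $\gen\le0$ and $\lambda_1\ne\ii$. If $\gen=-1$, then $u(\ii)=|\chi\pm L(\ii)|$, so the point lies on one of two lines.

If $\gen=0$, let $e\in\C^+$ be the branch point, and put $R^2=(\lambda-e)(\lambda-e^*)$. The residues of $\sqrt\cQ$ and \eqref{inf} force
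\begin{equation}\label{g0}
\sqrt\cQ=\frac{d}{d\lambda}\big[R\,(\chi+\tau\lambda+\tau\Re e)\big]+\frac{\ii m_1}{2R}\Big(\frac{R_1}{\lambda-\lambda_1}-\frac{R_1^*}{\lambda-\lambda_1^*}\Big),\qquad R_1=\pm R(\lambda_1).
\end{equation}
Moreover $u=|V|$, where $V$ is the imaginary part of the integral of \eqref{g0} from a real base point. We now regard \eqref{g0} as an explicit family, defined for all parameters.

In case (i), $e=\ii$ and $\lambda_c$ is a simple zero of \eqref{g0}. The gradient of the critical value $V(\lambda_c)$ with respect to $(\chi,\tau)$ is $(\Im\rho,\Im(\lambda\rho))$ at $\lambda_c$. It is nonzero, since $\lambda_c\notin\R$ and $\rho(\lambda_c)\ne0$. So $V(\lambda_c)=0$ only on countably many curves.

In case (ii), \eqref{g0} vanishes at $e$. This means that
\begin{equation}\label{soft}
\chi+\tau(e+\Re e)=-\frac{m_1}{2\Im e}\Big(\frac{R_1}{e-\lambda_1}-\frac{R_1^*}{e-\lambda_1^*}\Big).
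\end{equation}
Up to a common sign, \eqref{soft} determines $(\chi,\tau)$ as a real-analytic function of $e\neq\lambda_1$. So $V(\ii)^2$ is real-analytic on the connected set $\C^+\setminus\{\ii,\lambda_1\}$.

As $e\to\lambda_1$, the right side of \eqref{soft} grows like $(e-\lambda_1)^{-1/2}$. Hence $(\chi,\tau)$ can be sent to infinity along any line. In this limit
\[
V(\ii)=\Im[R(\ii)(\chi+\ii\tau+\tau\Re e)]+o(1),
\]
and the limiting linear form in $(\chi,\tau)$ is nonzero. So $V(\ii)^2\not\equiv0$. Its zero set, and the image of that set under \eqref{soft}, have measure zero. The value $e=\ii$ contributes at most two more points.
\end{proof}

\section{The large-order asymptotics in the genus-$\gen$ regions}\label{sec:asy}

Let $(\chi,\tau)$ be regular, and let $\bc$ be as in Theorem~\ref{thm:main}(a). Then $a\ne0$ on $\partial\Omega$, including at the contact points.

Open thin lenses on both sides of every edge of $\partial\Omega$. They are pinched at the vertices and avoid $\ii$ and the $\lambda_j$. Continue $\mathbf E$ from the outer lens to the inner one, and write $\mathbf E_2$ for its second column. Redefine
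\[
\mathbf F=\begin{cases}
[\bc,\ \mathbf E_2/a]&\text{in the inner lenses},\\
[\bc/a,\ \mathbf E_2]&\text{in the outer lenses},\\
\mathbf Q_c&\text{in the rest of }\Omega,\\
\mathbf E&\text{in the rest of the unbounded faces}.
\end{cases}
\]
Set
\begin{equation}\label{S}
\mathbf S=\mathbf T_n\pmb\Phi_0\,\mathbf F\diag(B^{-n},1)\ee^{\ii ng\sigma_3}=B^{-n/2}\mathbf T_n\pmb\Phi_0\,\mathbf F\ee^{\ii nh\sigma_3},\qquad\lambda\in\C^+ .
\end{equation}
By (T), $\mathbf S$ is holomorphic at the $\lambda_j$. On $\R$ it takes values in $SU(2)$. So $\mathbf S(\lambda)=\sigma_2\mathbf S(\lambda^*)^*\sigma_2$ extends it to $\C^-$ with no jump on $\R$. It is bounded, except for a quarter-root singularity at $\pm\ii$ when $\iota=1$. As for $\mathbf M$, we have $\mathbf S\to\mathbb I$ and $2\ii\lambda S_{12}\to q^{[n]}$ as $\lambda\to+\infty$.

Orient $\partial\Omega$ so that $\Omega$ is on the minus side. Orient each band so that $\omega_+=\ii\omega_-$, which gives $\mathbf E_+=\mathbf E_-\ii\sigma_1$. By Lemma~\ref{lem:g}, the jumps on $\cZ$ are
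\begin{equation}\label{jumps}
\mathbf S_+=\mathbf S_-\ee^{\ell\sigma_3},\ \ \ell=\ii n\varpi-\log a,\ \ \text{on }\partial\Omega;\qquad
\mathbf S_+=\mathbf S_-\ii\sigma_1\ee^{\ii n\kappa\sigma_3}\ \ \text{on the bands}.
\end{equation}
Any branch of $\log a$ may be used on each edge. On a closed edge $\log a$ is single-valued, because such an edge does not surround $\ii$ and $a$ has no zero in $\mathbb D$.

The mirror edges are oriented so that reflection preserves the plus side. On them \eqref{jumps} holds with the same $\kappa$ and with $\ell(\lambda)=-\ell(\lambda^*)^*$.

On the inner and outer lens boundaries the jumps are triangular. Their off-diagonal entries are $\pm G_{12}\ee^{-2\ii nh}/a$ and $\pm G_{21}\ee^{2\ii nh}/a$, respectively. Both are $\cO(\ee^{-2nu})$.

\subsection{Construction of the outer parametrix}\label{sec:outer}

We seek $\Sout$ with the jumps \eqref{jumps} and the same normalization as $\mathbf S$. It must be bounded, apart from quarter-root singularities at the branch points. By Liouville's theorem there is at most one such matrix.

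We first make the contour bounded. If $\tau>0$, let $\mathbf J_\infty=\ii\sigma_1\ee^{\ii n\kappa_\infty\sigma_3}$ be the jump on the unbounded band. If this band ends on $\R$, let $W$ be the part of the plane between $-\infty$ and the curve formed by the band and its mirror image. Otherwise let $W$ be the corresponding part of the exterior of a large disc.

Multiplication by $\mathbf J_\infty^{\pm1}$ in $W$ removes the band in the first case, and diverts it along the circle in the second. The jumps inside $W$ keep their form, with $\ell$ and $\kappa$ replaced by $-\ell$ and $2\kappa_\infty-\kappa$. We keep the same notation for the new data.

Each branch point is the end of exactly one band. So the bands and their mirror images now form $\gen+1$ bounded arcs $\Sigma_0,\dots,\Sigma_\gen$, with constants $\kappa_k$. Let $R\sim\lambda^{\gen+1}$ be the square root of the monic polynomial vanishing at their endpoints, cut along these arcs. Let $\Lambda$ be the union of the edges of $\partial\Omega$ and their mirror images. Define
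\[
f(\lambda)=\frac{R(\lambda)}{2\pi\ii}\Bigg[\int_\Lambda\frac{\ell(\zeta)\,d\zeta}{R(\zeta)(\zeta-\lambda)}+\sum_{k=0}^\gen\int_{\Sigma_k}\frac{\ii\gamma_k\,d\zeta}{R_+(\zeta)(\zeta-\lambda)}\Bigg],
\]
where the constants $\gamma_k$ solve
\[
\int_\Lambda\frac{\zeta^j\ell\,d\zeta}{R}+\sum_{k=0}^\gen\ii\gamma_k\int_{\Sigma_k}\frac{\zeta^jd\zeta}{R_+}=0,\qquad j=0,\dots,\gen .
\]
This system is nonsingular. Indeed, suppose that $\deg P\le\gen$ and that $P\,d\zeta/R$ has zero period around every $\Sigma_k$. Then it has no residue at infinity, so it is a holomorphic differential with zero $\mathfrak a$-periods, and $P=0$.

We have $f=\cO(\lambda^{-1})$ at infinity, $f_+-f_-=\ell$ on $\Lambda$, and $f_++f_-=\ii\gamma_k$ on $\Sigma_k$. The function $f$ is bounded at the branch points and has at most logarithmic singularities on $\R$. These properties determine $f$ and the $\gamma_k$. Hence $f(\lambda^*)^*=-f(\lambda)$, and mirror arcs carry conjugate values of $\gamma_k$. In particular $\Re f=0$ on $\R$. So the coefficients of the logarithms are imaginary, and $\ee^{\pm f}$ is bounded.

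Write $\Sout=\mathbf N\ee^{f\sigma_3}$, up to the factor $\mathbf J_\infty^{\pm1}$ in $W$. Then $\mathbf N(\infty)=\mathbb I$, and
\begin{equation}\label{N}
\mathbf N_+=\mathbf N_-\ii\sigma_1\ee^{\ii\phi_k\sigma_3}\ \text{ on }\Sigma_k,\qquad \phi_k=n\kappa_k-\gamma_k .
\end{equation}
If $\gen=-1$, then $R=1$ and $\mathbf N=\mathbb I$. Otherwise we use the standard construction \cite{BBEIM,DIZ}. Arcs that touch at a real point can first be pulled apart, since their jumps are constant.

On the Riemann surface of $R$, take cycles $\mathfrak a_k$ around $\Sigma_k$, $k=1,\dots,\gen$. Let $\mathbf A$ be the Abel map based at an endpoint of $\Sigma_0$, with $\mathfrak a$-periods $2\pi\ii\mathbf e_k$. Let $\mathbf B$ be the period matrix. We choose orientations so that, modulo $2\pi\ii\mathbb Z^\gen$, the sum $\mathbf A_++\mathbf A_-$ equals $0$ on $\Sigma_0$ and $\mathbf B\mathbf e_k$ on $\Sigma_k$. Set
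\[
\Theta(\mathbf z)=\sum_{\mathbf m\in\mathbb Z^\gen}\ee^{\frac12\langle\mathbf m,\mathbf B\mathbf m\rangle+\langle\mathbf m,\mathbf z\rangle},\qquad
r(\lambda)=\prod_{k=0}^\gen\Big(\frac{\lambda-e_k'}{\lambda-e_k}\Big)^{1/4},\qquad Z_k=\ii(\phi_0-\phi_k),
\]
where $\Sigma_k$ runs from $e_k$ to $e_k'$ and $r(\infty)=1$. Then $r_+=\ii r_-$ on each arc.

The zero divisor of $r^2+1$ is $\infty^-+\mathcal D$, with $\deg\mathcal D=\gen$. Since $r^2$ is odd under exchange of the sheets, $\mathcal D$ contains no pair of exchanged points. So $\mathcal D$ is nonspecial. Put $\mathbf d=\mathbf A(\mathcal D)+\mathbf K$, where $\mathbf K$ is the vector of Riemann constants. Then $\Theta(\mathbf A(P)-\mathbf d)$ vanishes exactly on $\mathcal D$.

Let $\mathcal F(\mathbf z)=\Theta(\mathbf z-\mathbf d+\mathbf Z)/\Theta(\mathbf z-\mathbf d)$. Since $\mathcal F(\mathbf z+\mathbf B\mathbf e_k)=\ee^{-Z_k}\mathcal F(\mathbf z)$, the row
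\[
(n_1,n_2)=\Big(\frac{r+r^{-1}}2\,\mathcal F(\mathbf A(\lambda)),\ \ \frac{r-r^{-1}}2\,\mathcal F(-\mathbf A(\lambda))\,\ee^{-\ii\phi_0}\Big)
\]
satisfies the jumps \eqref{N}. It has no poles, and $n_2(\infty)=0$.

We claim that $n_1(\infty)\ne0$. For any row with these jumps, $(-n_2(\lambda^*)^*,n_1(\lambda^*)^*)$ is another one. The determinant of the two rows is entire and equals $|n_1|^2+|n_2|^2$ on $\R$. So a row that vanishes at infinity is zero.

Now suppose that $\Theta(\mathbf A(\infty)-\mathbf d+\mathbf Z)=0$. By Riemann's theorem, $\mathbf d-\mathbf Z=\mathbf A(\mathcal D')+\mathbf K$ for an effective divisor $\mathcal D'$ of degree $\gen$ containing $\infty^+$. By Abel's theorem there is a function with divisor $\mathcal D'-\mathcal D$ and the same multipliers as $\mathcal F(\mathbf A(P))$. It gives a nonzero row vanishing at infinity, which is a contradiction.

So $(n_1,n_2)/n_1(\infty)$ and its symmetric partner are the rows of $\mathbf N$. The limit of $2\ii\lambda N_{12}$ is the first term of \eqref{main}, with
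\[
C_0=\Theta(\mathbf A(\infty)-\mathbf d)\lim_{\lambda\to\infty}\frac{\ii\lambda(r-r^{-1})}{\Theta(\mathbf A(\lambda)+\mathbf d)} .
\]
For $\gen=0$ we read $\Theta=1$, and this term is $\Im(e_0')\ee^{-\ii\phi_0}$.

The phases $\mathbf Z$ and $\phi_0$ are affine in $n$. By uniqueness, however, $\Sout$ depends on $n$ only through the numbers $n\varpi$ and $n\kappa$ modulo $2\pi$. These range over a torus, on which the formulas are continuous and the denominator is nonzero. Hence $\Sout$ and its inverse are bounded uniformly in $n$, away from the vertices.

\subsection{Construction of the inner parametrices}

In a small disc about a vertex, \eqref{S} shows that $\mathbf S$ equals $\mathbf F\ee^{\ii nh\sigma_3}$ times a holomorphic left factor. So any matrix of this form has exactly the jumps of $\mathbf S$.

\emph{Simple zeros.} Let $e\in\C^+$ be a simple zero of $\cQ$, and put $\varrho=\ee^{2\pi\ii/3}$. There is a conformal coordinate $\zeta$ at $e$ such that $u=\Re\frac23(\varrho^j\zeta)^{3/2}$ in the $j$th sector, $j=0,1,2$.

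Attach the vector $\bc$ to the sector in $\Omega$, and the local branch of $\mathbf E_2$ to each of the other two sectors. These three vectors are pairwise independent, because $a\ne0$ and $\det\mathbf E=1$. So we can rescale them by holomorphic factors into vectors $\mathbf f_j$ with $\sum\mathbf f_j=0$.

The functions $y_j(z)=\varrho^j{\rm Ai}(\varrho^jz)$ also sum to zero. Let $\mathbf Y(\lambda)$ be the matrix sending $\mathbf f_j$ to $(y_j,y_j')^{\rm T}$ at $z=n^{2/3}\zeta$. We choose the common scale of the $\mathbf f_j$ so that $\det\mathbf Y=1$. The Airy asymptotics give, on the boundary of the disc,
\[
\mathbf Y\mathbf F\ee^{\ii nh\sigma_3}=n^{-\sigma_3/6}\big(\mathbb I+\cO(n^{-1})\big)\mathbf K_e .
\]
The leading term $\mathbf K_e$ is $\zeta^{-\sigma_3/4}$ times a matrix that is bounded with its inverse, uniformly in $n$. It has the jumps \eqref{jumps} and no others. So $\Sout\mathbf K_e^{-1}$ is holomorphic in the disc. The parametrix
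\[
\dot{\mathbf S}^e=\Sout\mathbf K_e^{-1}n^{\sigma_3/6}\,\mathbf Y\mathbf F\ee^{\ii nh\sigma_3}
\]
satisfies $\dot{\mathbf S}^e(\Sout)^{-1}=\mathbb I+\cO(n^{-1})$ on the boundary. At $e^*$ we use its reflection.

\emph{Contact points.} Let $p$ be a contact point of order $k$. There is a conformal coordinate $\zeta$, real on $\R$, with $h=h(p)\pm\zeta^k$ in each sector. Put $z=n^{1/k}\zeta$. Each piece of $\mathbf F$, in either half-plane, continues holomorphically to the whole disc. We freeze these pieces at a point $\lambda'$ near $p$.

The jumps of $\mathbf F(\lambda')\ee^{\pm\ii z^k\sigma_3}$ across the edges are then constant matrices, each diagonal or off-diagonal. Their product around $z=0$ is diagonal. For $\lambda'=p$ it has the form $\mathbf V\mathbf V^\dagger$, so it is positive. Hence there is a matrix $\mathbf K$ with exactly these jumps, equal to $z^{\mu\sigma_3}$ times a piecewise constant matrix. The exponent $\mu(\lambda')$ is holomorphic, and $\mu(p)\in\ii\R$.

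We seek an entire matrix $\mathbf Y(z;\lambda')$ such that
\begin{equation}\label{loc}
\mathbf Y\,\mathbf F(\lambda')\ee^{\pm\ii z^k\sigma_3}=\big(\mathbb I+\mathbf Y_1z^{-1}+\cO(z^{-2})\big)\mathbf K,\qquad z\to\infty .
\end{equation}
This is an inverse Stokes problem. It is equivalent to a Riemann-Hilbert problem on the unit circle and the lens rays, with unimodular, cyclically consistent jumps that tend to $\mathbb I$ exponentially. Such a problem is Fredholm of index zero and depends analytically on $\lambda'$; see \cite{Zhou} and \cite[Chapter 3]{FIKN}.

At $\lambda'=p$, a homogeneous solution gives an entire row $\mathbf y$ with $\mathbf m=\mathbf y\mathbf F\ee^{\pm\ii z^k\sigma_3}=\cO(z^{-1})$. By the reflection symmetry,
\[
\mathbf y(z)\mathbf y(z^*)^\dagger=\mathbf m(z)\mathbf m(z^*)^\dagger .
\]
This function is entire and decays, so it vanishes, and $\mathbf y=0$. Thus \eqref{loc} is solvable for all $\lambda'$ near $p$, holomorphically in $\lambda'$.

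Now set $\lambda'=\lambda$ and define
\[
\mathbf H_p=\Sout\big(\mathbf K\ee^{\ii nh(p)\sigma_3}\big)^{-1},\qquad \dot{\mathbf S}^p=\mathbf H_p\,\mathbf Y(z;\lambda)\,\mathbf F\ee^{\ii nh\sigma_3}.
\]
The matrix $\mathbf H_p$ has no jumps and is bounded near $p$, so it is holomorphic. It is a uniformly bounded matrix times $n^{-\mu(\lambda)\sigma_3/k}$. Since $\Re\mu(p)=0$, on the boundary of a sufficiently small disc we get
\begin{equation}\label{match}
\dot{\mathbf S}^p(\Sout)^{-1}=\mathbb I+\pmb\Delta_p+\cO(n^{\varepsilon-2/k}),\qquad
\pmb\Delta_p=\frac{\mathbf H_p\mathbf Y_1\mathbf H_p^{-1}}{z}=\cO(n^{\varepsilon/2-1/k}).
\end{equation}
The function $\pmb\Delta_p$ is holomorphic in the disc, except for a simple pole at $p$. Its residue $\mathbf R_p$ is $\cO(n^{-1/k})$.

For $k=2$ the solution is explicit, with a $\lambda$-dependent parameter as in \cite{DIZ}. Take $h$ from $\Omega$, and put $\varsigma=\operatorname{sgn}h''(p)$. In place of $z$ use $\xi=(4\ii n(h-h(p)))^{1/2}$, with $|\arg\xi|<\pi/4$ in $\Omega$. Define
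\[
\nu=-\frac{\log(G_{11}G_{22})}{2\pi},\quad \mu=-\ii\varsigma\nu,\quad
\beta_1=\frac{\Gamma(1+\mu)\,G_{12}}{\ii\varsigma\sqrt{2\pi}\,G_{22}},\quad
\beta_2=-\frac{\Gamma(1-\mu)\,\ee^{-\pi\nu}G_{21}}{\sqrt{2\pi}\,G_{11}} .
\]
Then $\beta_1\beta_2=\mu$. In terms of parabolic cylinder functions,
\[
\mathbf Y\mathbf Q_c=\begin{bmatrix}D_\mu(\xi)&\beta_1\ee^{-\ii\varsigma\pi(\mu+1)/2}D_{-\mu-1}(-\ii\varsigma\xi)\\ \beta_2D_{\mu-1}(\xi)&\ee^{-\ii\varsigma\pi\mu/2}D_{-\mu}(-\ii\varsigma\xi)\end{bmatrix}.
\]
The two columns are recessive along $\arg\xi=0$ and $\arg\xi=\varsigma\pi/2$, that is, in $\Omega$ and in its mirror image. Recall the connection formula
\[
D_\mu(\xi)=\ee^{\pm\ii\pi\mu}D_\mu(-\xi)+\frac{\sqrt{2\pi}}{\Gamma(-\mu)}\,\ee^{\pm\ii\pi(\mu+1)/2}D_{-\mu-1}(\mp\ii\xi).
\]
It shows that the columns of $\mathbf Y\mathbf E=\mathbf Y\mathbf Q_c\mathbf G$ are recessive along $\arg\xi=\varsigma\pi$ and $\arg\xi=-\varsigma\pi/2$, as \eqref{loc} requires. Consequently
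\begin{equation}\label{Rp}
\mathbf R_p=\frac1{\xi'(p)}\,\mathbf H_p\begin{bmatrix}0&\beta_1\\\beta_2&0\end{bmatrix}\mathbf H_p^{-1}\Big|_{\lambda=p},\qquad
\mathbf H_p=\Sout\ee^{-\ii nh(p)\sigma_3}\xi^{-\mu\sigma_3}\ \text{ in }\Omega .
\end{equation}

\subsection{Error analysis}

Let $\dot{\mathbf S}$ equal the inner parametrices in their discs, and $\Sout$ elsewhere. Put $\mathcal E=\mathbf S\dot{\mathbf S}^{-1}$. This matrix has no jump on $\cZ$, on its mirror image, or inside the discs.

No inner parametrix is needed at $\pm\ii$. The singularity of $\mathcal E$ there is at most an inverse square root, and so it is removable. The singularities at the real ends of bands and at infinity are removable as well, and $\mathcal E(\infty)=\mathbb I$.

The remaining jumps lie on a fixed bounded contour. They are $\mathbb I+\cO(\ee^{-cn})$ on the lens boundaries and $\mathbb I+\cO(n^{-1})$ on the circles about the simple zeros. On the clockwise circles about the contact points they are given by \eqref{match}. The small-norm theory \cite{DZ} applies, and the first term of the Neumann series is evaluated by residues. Away from the contour and outside the contact discs, we obtain
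\begin{equation}\label{E}
\mathcal E(\lambda)=\mathbb I+\sum_p\frac{\mathbf R_p}{\lambda-p}+\cO\Big(\frac{\delta_n}{1+|\lambda|}\Big).
\end{equation}
Letting $\lambda\to+\infty$ in $\mathbf S=\mathcal E\Sout$ proves Theorem~\ref{thm:main}(a).

For part (b), apply the construction to $\tilde\bc$, with contours that avoid $\lambda_0$. By \eqref{S} we have $\pmb\eta=\mathcal E(\lambda_0)\dot{\pmb\eta}$. We therefore approximate $\pmb\eta$ by
\begin{equation}\label{eta}
\Big(\mathbb I+\sum_p\frac{\mathbf R_p}{\lambda_0-p}\Big)\dot{\pmb\eta},\qquad\text{where}\quad
\dot{\pmb\eta}=\lim_{\lambda\to\lambda_0}\dot{\mathbf S}\,\ee^{-\ii ng\sigma_3}\diag(B^n,1)\,\mathbf F^{-1}\tilde\bc^\perp .
\end{equation}
By \eqref{E}, the relative error is $\cO(\delta_n)$. Formula \eqref{red} depends smoothly on the direction of $\pmb\eta$, so (b) follows. This argument also covers the case where $\lambda_0$ lies on $\cZ$.

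Near a stable point, Lemma~\ref{lem:stable} allows us to keep the jump contour of $\mathcal E$ fixed, while all ingredients of $\dot{\mathbf S}$ vary continuously. So the estimates are locally uniform. Together with Lemmas~\ref{lem:stable} and~\ref{lem:ae}, this proves (c). \qed

\section{The genus-$2l$ region}\label{sec:2l}

We now prove the conjecture of \cite{LZ2}. By Theorem~\ref{thm:g}, no larger genus is possible.

\begin{theorem}
Let $\lambda_j=\ii\alpha_j$ with distinct $\alpha_1,\dots,\alpha_l>1$. There is $\tau_0$ such that an open neighbourhood of the half-line $\{\chi=0,\ \tau\ge\tau_0\}$ consists of stable points of genus $2l$ without contact points. In this region Theorem~\ref{thm:main} holds for every $\bc$, with error $\cO(n^{-1})$.
\end{theorem}

\begin{proof}
Let $\chi=0$ and $\tau\to\infty$. By \eqref{bound}, $u/\tau\to|\Im(\lambda\rho)|$ locally uniformly away from the $\lambda_j$. By \eqref{lip} and Vitali's theorem,
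\[
\frac{\cQ}{\tau^2}\to\frac{(2\lambda^2+1)^2}{\lambda^2+1}
\]
locally uniformly away from $\pm\ii$ and $\pm\ii\alpha_j$.

We apply the argument principle for large $\tau$. The function $\cQ$ has a simple pole at $\ii$ and no zero nearby. It has two zeros near each $\lambda_j$. It also has two zeros near $\ii/\sqrt2$, counted with multiplicity, and there $u>0$. With their conjugates, these are all the $4l+4$ zeros of $\cQ$.

It remains to show that the two zeros near $\lambda_j$ are distinct. By uniqueness, $u(-\lambda^*)=u(\lambda)$, so $\cQ$ is real on the imaginary axis. Along that axis it tends to $+\infty$ at $\lambda_j$. At the points $\ii(\alpha_j\pm\delta)$, with $\delta$ small and fixed, it is negative, because the limit above is negative there. So $\cQ$ has one simple zero on each side of $\lambda_j$.

Thus there are $2l+1$ branch points in $\C^+$ and no real zeros, and the point is stable. Lemma~\ref{lem:stable} provides the neighbourhood.
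\end{proof}

\section{The algebraic-decay region and the genus-one region}\label{sec:alg}

Let $l=m_1=1$ and $\lambda_1=\ii\alpha$ with $\alpha\ne1$. Then
\[
\vartheta'=\chi+2\tau\lambda-\frac{\alpha}{\lambda^2+\alpha^2}.
\]
Let $\mathcal A$ be the open set of points with $\tau>0$ at which $\vartheta'$ has three real zeros $p_0<p_1<p_2$. These zeros are the intersections of the line $\chi+2\tau\lambda$ with the graph of $\alpha/(\lambda^2+\alpha^2)$.

There are three intersections if $0<\chi<1/\alpha$ and $\tau$ is small. There are also three if $3/(4\alpha)<\chi<9/(8\alpha)$ and the line passes through the inflection point $(-\alpha/\sqrt3,\,3/(4\alpha))$. So $\mathcal A$ meets every line $\chi=\text{const}\in(0,9/(8\alpha))$. Put
\[
\chi_*=L(\ii)=\frac12\log\Big|\frac{\alpha+1}{\alpha-1}\Big| .
\]

\begin{theorem}
\textup{(a)} The points of $\mathcal A$ with $\chi<\chi_*$ are stable, with $\gen=-1$. If $\Re(c_1c_2^*)>0$, then at these points
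\begin{equation}\label{alg}
q^{[n]}(n\chi,n\tau)=\sum_{j=1}^2\sqrt{\frac{2\nu_j}{n|\vartheta''(p_j)|}}\ \ee^{-2\ii n\vartheta(p_j)+(-1)^j\ii\nu_j\log n+\ii\varphi_j}+\cO(n^{\varepsilon-3/2}).
\end{equation}
Here $\nu_j=-\pi^{-1}\log|a(p_j)|$. The phase $\varphi_j$ is the argument of the limit of $\ii\beta_1\ee^{2f}\xi^{-2\mu}/\xi'$ as $\lambda\to p_j$ in $\Omega$, taken with $n=1$.

\textup{(b)} Let $\chi_*<9/(8\alpha)$, so that $\mathcal A$ contains a point $(\chi_*,\tau_*)$. All sufficiently close points with $\chi>\chi_*$ are stable, with $\gen=1$.

\textup{(c)} Let $\alpha>1$, and let $\bc$ be parallel to $(1,-b)^{\rm T}$ with $b>1$. Suppose that $y_0=(b+b^{-1})/2$ exceeds $\alpha$ and that $\chi_0=L(\ii y_0)/y_0<1/\alpha$. If $(\chi_0,\tau)\in\mathcal A$, then uniformly for $x/n$ near $\chi_0$,
\[
|q^{[n]}(x,n\tau)|=2y_0\operatorname{sech}\big(2y_0(x-n\chi_0)+\log|K|\big)+\cO(n^{-1/2}),
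\]
where $K\neq0$ is a smooth function of $(x/n,\tau)$.
\end{theorem}

\begin{proof}
(a) For a point of $\mathcal A$, the phase $\vartheta$ has no nonreal critical points. So the arcs of $\{\Im\vartheta=0\}$ in $\C^+$ join $p_0,p_1,p_2,\infty$ in pairs without crossing. The function $\Im\vartheta$ is subharmonic, and it is positive just above $(p_0,p_1)$. Hence $p_0$ cannot be joined to $p_1$. So $p_0$ is joined to $\infty$, and the arc from $p_1$ to $p_2$ bounds a domain $\Omega'$. By the maximum principle, $\Omega'$ contains $\lambda_1$ and $\Im\vartheta<0$ in $\Omega'$.

On the imaginary axis, $\Im\vartheta(\ii y)=\chi y-L(\ii y)$. The quotient $L(\ii y)/y$ increases on $(0,\alpha)$ and decreases on $(\alpha,\infty)$. So for $\chi<\chi_*$ the segment from $\ii\alpha$ to $\ii$ lies in $\Omega'$.

It follows that $\rho\sim\lambda$ has a single-valued branch in $\C^+\setminus\overline{\Omega'}$. Put $u_0=-\Im\vartheta$ over $\Omega'$. Over the complement, put $u_1-u_2=\pm\Im\vartheta$ on the sheet $\pm\rho$. This map has all the properties that characterize the solution in Theorem~\ref{thm:g}. Therefore $\Omega=\Omega'$ and $\cQ=(\vartheta')^2$.

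In $\Omega$ and in the adjacent face we may take $h=\vartheta$. Then $\varpi=0$, and $\Sout=\ee^{f\sigma_3}$ there, with $f$ independent of $n$. We evaluate \eqref{Rp} along the segment $(p_1,p_2)$. On it $|\ee^f|=1$, while at its ends $|\xi^{-2\mu}|\to\ee^{-\pi\nu/2}$ and $|\beta_1|^2=\nu\ee^{\pi\nu}$. This gives the leading term of \eqref{alg}.

The matrices $\mathbf H_p$ are diagonal. In the expansion \eqref{loc}, the $z^{-1}$ term is off-diagonal and the $z^{-2}$ term is diagonal. So all second-order terms of the Neumann series are diagonal, and they do not contribute to $q^{[n]}$. This gives the stated error.

(b) By continuity, $\cQ=(\vartheta')^2$ at $(\chi_*,\tau_*)$. By Lemma~\ref{lem:stable}, the three real double zeros persist at nearby points. Take such a point with $\chi>\chi_*$, and suppose that $\iota=0$.

Then $\cQ$ has no other zeros, so it is the square of a rational function. Its residues, \eqref{inf} and continuity force $\cQ=(\vartheta')^2$. Thus $u=|\Im\vartheta|$ and $\Omega=\Omega'$. But $\Im\vartheta(\ii)=\chi-\chi_*>0$, so $u(\ii)>0$ while $\ii\notin\Omega$. This is impossible.

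Hence $\iota=1$. By the argument principle, the two remaining zeros are simple and lie near $\pm\ii$. So the point is stable, with $\gen=1$.

(c) Here $\lambda_0=\ii y_0$, and $\tilde\bc$ is parallel to $(1,b)^{\rm T}$. Since $\chi_0<1/\alpha<\chi_*$, part (a) applies to $\tilde\bc$. We have $\Im\vartheta(\lambda_0)=y_0(\chi-\chi_0)$. By the monotonicity used in (a), $\lambda_0\in\partial\Omega$ when $\chi=\chi_0$.

So for $\chi$ near $\chi_0$ the point $\lambda_0$ lies in the lens. There \eqref{eta} gives
\[
\frac{\dot\eta_1}{\dot\eta_2}=K\ee^{-2\ii n\vartheta(\lambda_0)},\qquad K=-\frac{G_{12}}{G_{22}}\,\ee^{2f}\Big|_{\lambda_0},
\]
where $\mathbf G$ is formed with $\tilde\bc$ and $f$ is continued from $\Omega$.

For $\chi=\chi_0$, the imaginary axis above $\lambda_0$ lies outside $\Omega$, so $w(\lambda_0)\in(0,1)$. The entry $G_{12}$ is proportional to $(w-1)+b(w+1)$, which is positive there. Hence $K\ne0$. The formula now follows from \eqref{red}, \eqref{E} and \eqref{alg}.
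\end{proof}

Part (b) applies to the KMB with $\alpha=2$ and to the AB with $\alpha=1/2$. In both cases $\chi_*=\frac12\log3<9/16$. This genus-one region is not among the five regions of \cite{LZ2}.

Part (c) applies, for example, with $\alpha=2$ and $\bc\parallel(1,-5)^{\rm T}$. The breather then carries a soliton of amplitude $26/5$ along the line $\chi=\frac5{26}\log\frac{23}3$. By contrast, the breather with $\bc\parallel(1,5)^{\rm T}$ is $\cO(n^{-1/2})$ at the same points of $\mathcal A$.

\section{Conclusions and Discussions}

We have obtained the far-field asymptotics of large-order breathers on the plane wave, for arbitrary spectral parameters and Darboux vector. The regions are determined by a single harmonic map, and they depend on neither $n$ nor $\bc$. Their genus is at most $2l$, and KMBs attain this bound. The vector $\bc$ affects the phases and the algebraic corrections. When $\Re(c_1c_2^*)<0$, it can also produce a soliton with the eigenvalue $\lambda_0$.

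Some questions remain open. We have not treated the nonregular points, and we have shown that they form a null set only for $l=1$. When $\Re(c_1c_2^*)=0$, we have excluded the points at which $\lambda_0$ is a contact point. Finally, we have not enumerated all the regions. In particular, we do not address the count of six regions suggested in \cite{LZ2} for $l=2$.

\end{document}
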